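\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\minsat}[1]{\textsc{Min-$#1$-Sat}}
\newcommand{\UGC}{\textsf{UGC}}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The approximability of Minimum $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertsimas, Teo, and Vohra gave a $2(1-2^{-k})$-approximation algorithm for \minsat{k}, the problem of satisfying as few clauses of a $k$-CNF formula as possible~[ORL'99]. Avidor and Zwick improved this ratio for $k=2$ and $k=3$~[TOCS'05]. For larger $k$ the approximation threshold has remained open.

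We determine the threshold up to an additive error of $O(\ln^3k/k)$, assuming the Unique Games Conjecture. We define an explicit Gaussian constant $\gamma_k$, design an SDP-based algorithm with ratio $\gamma_k+O(\ln^3k/k)$, and show that every ratio below $\gamma_k$ is hard to achieve. The same algorithm, tuned differently, beats $2(1-2^{-k})$ for every $k\geq4$; for $k=4$ it lowers the ratio from $1.875$ to $1.46$.
\end{abstract}

\section{Introduction}

In the \emph{minimum satisfiability} problem we are given a weighted CNF formula and look for an assignment that minimises the weight of the satisfied clauses. We write \minsat{k} for the restriction to clauses with at most $k$ literals. Kohli, Krishnamurti, and Mirchandani introduced the problem, showed that it is \NP-hard already for $k=2$, and gave a randomised $2$-approximation algorithm~\cite{KKM94}. Marathe and Ravi showed that, with unbounded clauses, it is equivalent to vertex cover~\cite{MR96}. Under Khot's Unique Games Conjecture (\UGC)~\cite{Khot02}, the ratio $2$ is therefore optimal in that case~\cite{KR08}.

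Bounded clauses allow better ratios. Bertsimas, Teo, and Vohra obtained $2(1-2^{-k})$ by rounding a linear program~\cite{BTV99}. Avidor and Zwick used semidefinite programming (SDP) to obtain $1.1037$ for $k=2$ and $1.2136$ for $k=3$~\cite{AZ05}. To our knowledge, $2(1-2^{-k})$ is still the best published ratio for general $k$. On the hardness side, vertex cover in graphs of maximum degree $k$ is a special case of \minsat{k}. Hence a result of Austrin, Khot, and Safra~\cite{AKS11} gives hardness $2-(2+o(1))\ln\ln k/\ln k$ under \UGC. So the distance of the threshold from $2$ was only known to lie between an exponentially small and a roughly inverse logarithmic function of $k$.

\paragraph*{Contributions}

We locate the threshold up to an error that is polynomially small in $k$. For independent standard Gaussians $G,G_1,\ldots,G_k$, define
\begin{equation}\label{eq:gamma}
\gamma_k=\sup_{\lambda>0}\ \frac{2+\lambda^2}{1+\lambda^2}\,\Pr\bigl[G\leq\lambda\max(G_1,\ldots,G_k)\bigr].
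\end{equation}
Our main result is an algorithm.

\begin{restatable}{theorem}{mainalg}\label{thm:alg}
For every $k\geq2$, \minsat{k} has a randomised polynomial-time approximation algorithm with ratio $\gamma_k+O(\ln^3k/k)$, where the implied constant is absolute.
\end{restatable}

We complement it with a hardness result.

\begin{restatable}{theorem}{mainhard}\label{thm:hard}
Assume \UGC. For every $k\geq2$ and $\epsilon>0$, it is \NP-hard to approximate \minsat{k} within $\gamma_k-\epsilon$.
\end{restatable}

A proof of \UGC{} has recently been announced~\cite{OpenAI26}; with it, Theorem~\ref{thm:hard} is unconditional. We have $\gamma_k=2-(1+o(1))\ln\ln k/\ln k$ (Lemma~\ref{lem:asymp}), so Theorem~\ref{thm:hard} also improves on the bound inherited from vertex cover. The two theorems say much more than this leading term: they determine the threshold beyond every power of $1/\ln k$.

The constant in Theorem~\ref{thm:alg} is not explicit, so that theorem is informative only for large $k$. A coarser analysis of the same algorithm covers every $k\geq4$.

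\begin{restatable}{theorem}{mainsmall}\label{thm:small}
Let $k\geq4$ and $m=2+2\ln(k/4)$. Then \minsat{k} has a randomised polynomial-time approximation algorithm with ratio
\[
\beta_k=1+\max_{x>0}\frac{2\Phi(x)-1}{1+x^2/m}<2(1-2^{-k}),
\]
where $\Phi$ is the standard Gaussian distribution function.
\end{restatable}

For example, $\beta_4<1.46$, $\beta_5<1.49$ and $\beta_{10}<1.57$. We do not improve on~\cite{AZ05} for $k\leq 3$, and we do not determine the exact threshold for any single $k$.

\smallskip
Here is the idea behind Theorem~\ref{thm:alg}. The SDP assigns to each literal a probability $p$ of being false, and to each clause a probability $q$ of being unsatisfied. A variable whose bias $|2p-1|$ exceeds a random threshold is rounded in the direction of its bias. Every other variable is rounded by a Gaussian projection, shifted in proportion to its bias.

The decisive clauses have $q$ slightly below $1/2$. In such a clause, each literal sees a Gaussian that is common to the clause, plus noise of its own. A bad instance is free to choose the correlations between the noises, the biases of the literals, and the value of $q$. We remove these freedoms one at a time. First, an orthant inequality shows that independent noises are almost the worst case. Second, an entropy inequality reduces the choice of $k$ biases to the choice of one, and a sign-change argument finds the worst one. Third, the resulting bound is convex after a change of variable in $q$, so a tangent line finishes the proof. What remains is a clause of $k$ unbiased literals with independent noises. This clause gives~\eqref{eq:gamma}, and it is also the dictatorship test behind Theorem~\ref{thm:hard}.

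\paragraph*{Related work}

Raghavendra showed that, under \UGC, an SDP is optimal for every maximum constraint satisfaction problem~\cite{Rag08}. His theorem does not evaluate the threshold or identify the hardest instances. Unbiased instances need not be the hardest, as Austrin showed for \textsc{Max-2Sat}~\cite{Austrin07}. Our results show that for \minsat{k} they are the hardest up to $O(\ln^3k/k)$.

Fixing the variables whose bias exceeds a uniformly random threshold, and rounding the rest with a Gaussian, is the scheme that Nakajima and \v{Z}ivn\'y used for \textsc{Max-DiCut} vs.\ \textsc{Cut}~\cite{NZ24}. Our Gaussian step belongs to the $\mathcal{THRESH}^-$ family of Lewin, Livnat, and Zwick~\cite{LLZ02}. The closest algorithmic precedent is Halperin's ratio $2-(2-o(1))\ln\ln d/\ln d$ for vertex cover in graphs of maximum degree $d$~\cite{Halperin02}, which builds on~\cite{KMS98}. It does not apply here, since a variable may occur in arbitrarily many clauses.

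We claim no novelty for the orthant inequality (Lemma~\ref{lem:orthant}). Inequalities of this kind, and their proof by repeated doubling, come from the work of Nakamura and Tsuji on Gaussian correlation~\cite{NT25} and from Mulgund's proof of the weak simplex conjecture~\cite{Mulgund26}. Makarychev recently applied the latter to \textsc{Max-$k$-CSP}~\cite{Mak26}. We prove the form that we need. Our sign-change argument is an instance of the variation diminishing property of totally positive kernels~\cite{Karlin68}. Our reduction follows the template of Khot, Kindler, Mossel, and O'Donnell~\cite{KKMO07} and relies on a theorem of Mossel~\cite{Mossel10}.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation}

We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function, $\bPhi=1-\Phi$, and $x^+=\max(x,0)$. For $z>0$ we use the standard bounds
\[
\frac{z\varphi(z)}{1+z^2}\leq\bPhi(z)\leq\frac{\varphi(z)}{z},\qquad \bPhi(z)\leq\tfrac12e^{-z^2/2}.
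\]
Throughout, $L=\sqrt{2\ln k}$, so that $k\bPhi(L)\leq1/2$. Asymptotic notation refers to $k\to\infty$. A \emph{unit Gaussian vector} is a centred Gaussian vector whose coordinates have variance $1$; its correlations are arbitrary. For a standard Gaussian $G$ we put $S_k(\lambda)=\Exp[\Phi(G/\lambda)^k]$. The probability in~\eqref{eq:gamma} equals $1-S_k(\lambda)$.

\paragraph*{Problem definitions}

\begin{definition}
An instance of \minsat{k} is a set of clauses $C$, each a disjunction of at most $k$ literals, with weights $\omega_C\geq0$ summing to $1$. The \emph{cost} of an assignment is the total weight of the clauses that it satisfies. A randomised algorithm has \emph{ratio} $\gamma$ if its expected cost is at most $\gamma$ times the minimum cost.
\end{definition}

A \emph{unique game} is a biregular bipartite graph $(V_1,V_2,E)$ with a permutation $\sigma_{uv}$ of $\{1,\ldots,R\}$ on each edge, where $u\in V_1$ and $v\in V_2$. A labelling $A$ satisfies the edge $uv$ if $\sigma_{uv}(A(v))=A(u)$. The \UGC{} states that for every $\eta>0$ there is an $R$ for which it is \NP-hard to distinguish games in which a $1-\eta$ fraction of the edges can be satisfied from games in which at most an $\eta$ fraction can~\cite{Khot02,KR08}.

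\paragraph*{Influences}

For a function $g$ on the uniform cube $\{0,1\}^R$, let $\Inf_j^{\leq d}(g)=\sum_{B\ni j,\,|B|\leq d}\hat g(B)^2$. We need the following special case of~\cite[Theorem~6.3 and Lemma~6.6]{Mossel10}; see~\cite[Section~2]{Lee17} for this formulation.

\begin{theorem}[Mossel]\label{thm:mossel}
Let $(X,Y)$ be a pair of random bits with correlation $\rho\in(0,1)$ and with $Y$ uniform. For every $\epsilon>0$ there are $\kappa>0$ and $d$ such that the following holds for all $R$. Let $(x,y)$ consist of $R$ independent copies of $(X,Y)$, and let $f,g:\{0,1\}^R\to[0,1]$ with $\Inf_j^{\leq d}(g)\leq\kappa$ for all $j$. Then
\[
\Exp[f(x)g(y)]\geq\Pr[G\geq s,\ G'\leq s']-\epsilon,
\]
where $G,G'$ are standard Gaussians with correlation $\rho$, $\bPhi(s)=\Exp f(x)$ and $\Phi(s')=\Exp g(y)$.
\end{theorem}

\paragraph*{Semidefinite programming}

Our relaxation has a unit vector $\vv_0$, a vector $\vv_\ell$ for each literal, and a vector $\vv_C$ for each clause. In an intended solution, $\vv_\ell=\vv_0$ if $\ell$ is false, $\vv_C=\vv_0$ if $C$ is unsatisfied, and all other vectors are zero. Write $p_\ell=\vv_\ell\cdot\vv_0$ and $q_C=\vv_C\cdot\vv_0$. The program is
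\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{minimise}\quad&\textstyle\sum_C\omega_C(1-q_C)\\
\text{subject to}\quad&\vv_\ell+\vv_{\neg\ell}=\vv_0,\quad\|\vv_\ell\|^2=p_\ell&&\text{for every literal }\ell,\\
&\|\vv_C\|^2=q_C,\quad\vv_C\cdot\vv_\ell=q_C&&\text{for every clause }C\text{ and every }\ell\in C.
\end{aligned}
\end{equation}
Its value is at most the minimum cost. All $p_\ell$ and $q_C$ lie in $[0,1]$, and $p_\ell-q_C=\|\vv_\ell-\vv_C\|^2\geq0$ for $\ell\in C$. We call $b_\ell=2p_\ell-1$ the \emph{bias} of $\ell$, and we put $\vv^\perp=\vv-(\vv\cdot\vv_0)\vv_0$. As is customary, we treat~\eqref{eq:sdp} as solved exactly and real arithmetic as exact.

\section{Results}\label{sec:results}

This section contains the proofs of the three theorems, except for one lemma that we postpone to Section~\ref{sec:analysis}.

\mainalg*
\mainhard*
\mainsmall*

The algorithm has parameters $\theta>0$ and $a_0\in[0,1)$, which depend only on $k$. It solves~\eqref{eq:sdp} and independently samples a uniform $a\in[a_0,1]$ and a standard Gaussian vector $\vg$. It then treats each literal $\ell$ as follows.
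\begin{itemize}
\item If $|b_\ell|\geq a$, then $\ell$ is \emph{fixed}: it is false if $b_\ell>0$ and true otherwise.
\item If $|b_\ell|<a$, then $\ell$ is false if $\vg\cdot\vv_\ell^\perp+\theta b_\ell>0$ and true otherwise.
\end{itemize}
Negating $\ell$ negates both $b_\ell$ and $\vv_\ell^\perp$, so this almost surely defines an assignment. We say that a clause $C$ \emph{passes} if $\vg\cdot\vv_\ell^\perp+\theta b_\ell>0$ for all $\ell\in C$. Let $F_C$ be the probability that $C$ does not pass, and let $P_C$ be the probability that the algorithm satisfies $C$. A bound $P_C\leq\gamma(1-q_C)$ for all clauses gives ratio $\gamma$.

\begin{lemma}\label{lem:threshold}
Let $q=q_C$. If $q\leq1/2$, then $P_C\leq\eta+(1-\eta)F_C$, where $\eta=\Pr[a\leq1-2q]$. If $q>1/2$, then $P_C\leq2(1-q)F_C/(1-a_0)$.
\end{lemma}

\begin{proof}
Every literal of $C$ has bias at least $2q-1$. If $C$ passes and none of its literals is fixed to true, then $C$ is unsatisfied. When $q\leq1/2$, a literal of $C$ can be fixed to true only if $a\leq1-2q$. When $q>1/2$, none is ever fixed to true, and all are fixed to false unless $a>2q-1$. The last event has probability at most $2(1-q)/(1-a_0)$. Both bounds follow, since $a$ and $\vg$ are independent.
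\end{proof}

To study $F_C$, we separate the part of $\vg$ that is common to the whole clause. Define
\[
h(r,u)=\theta\Bigl(r-\frac1r\Bigr)+\frac{ru}{\theta}.
\]

\begin{lemma}\label{lem:decomp}
Let $q=q_C\in(0,1)$ and $r=\sqrt{(1-q)/q}$. There are reals $t_1,\ldots,t_n>0$ with $n\leq k$, a unit Gaussian vector $(W_1,\ldots,W_n)$, and a standard Gaussian $G$ independent of it, such that $C$ passes whenever
\[
G>h(r,Z),\qquad\text{where }Z=\max\bigl(0,\ W_1t_1-t_1^2,\ \ldots,\ W_nt_n-t_n^2\bigr).
\]
Moreover, $Z\leq M^2/4$, where $M=\max(0,W_1,\ldots,W_n)$.
\end{lemma}

\begin{proof}
We have $\|\vv_C^\perp\|^2=q(1-q)$; let $G=\vg\cdot\vv_C^\perp/\|\vv_C^\perp\|$. Take $\ell\in C$ and put $p=p_\ell$. If $p=1$, then $\vv_\ell^\perp=0$ and the condition for $\ell$ always holds. Suppose that $p<1$. Since $\|\vv_\ell^\perp\|^2=p(1-p)$ and $\vv_\ell^\perp\cdot\vv_C^\perp=q(1-p)$, we can write
\[
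\vg\cdot\vv_\ell^\perp=\frac{1-p}{r}\,(G-sW),\qquad s=\sqrt{\frac{p-q}{q(1-p)}},
\]
where $W$ is the projection of $\vg$ on a unit vector orthogonal to $\vv_C^\perp$ (or is absent, if $s=0$). Also $(2p-1)/(1-p)=(s^2+1-r^2)/r^2$. With $t=\theta s/r$, we obtain
\[
\frac{r}{1-p}\bigl(\vg\cdot\vv_\ell^\perp+\theta b_\ell\bigr)=G-sW+\frac{\theta}{r}(s^2+1-r^2)=G-h(r,Wt-t^2).
\]
As $h$ is increasing in $u$, it suffices to list the literals with $t>0$. Finally, $Wt-t^2\leq(W^+)^2/4$.
\end{proof}

The following lemma is the core of the paper. Its proof takes up Section~\ref{sec:analysis}.

\begin{restatable}[Clause lemma]{lemma}{clauselemma}\label{lem:clause}
For every sufficiently large $k$ there are $\theta>0$ and $\gamma\in(1,2)$ with $\gamma\leq\gamma_k+2/k$ such that every clause with $q=q_C\in(0,1)$ satisfies
\[
F_C\leq\gamma(1-q)+O(\ln^3k/k)\quad\text{if }q\leq1/2,\qquad\qquad F_C\leq\gamma-1\quad\text{if }q>1/2.
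\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Since $\gamma_k\geq1$, the $2$-approximation algorithm of~\cite{KKM94} covers any finite set of values of $k$. For large $k$, take $\theta$ and $\gamma$ from Lemma~\ref{lem:clause} and let $a_0=2/\gamma-1$. Consider a clause, with $q=q_C$.

If $q\leq1-1/\gamma$, then $P_C\leq1\leq\gamma(1-q)$. If $1-1/\gamma<q\leq1/2$, then $1-2q<a_0$, so Lemma~\ref{lem:threshold} gives $P_C\leq F_C$. As $1-q\geq1/2$, this is at most $(\gamma+O(\ln^3k/k))(1-q)$. If $1/2<q<1$, then
\[
P_C\leq\frac{2(1-q)(\gamma-1)}{2-2/\gamma}=\gamma(1-q).
\]
If $q=1$, then $P_C=0$ by Lemma~\ref{lem:threshold}. Summing over the clauses proves the theorem.
\end{proof}

We turn to hardness. The test draws a string for the clause and then, for each literal independently, turns some of its zeros into ones.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\lambda>0$ such that $q=1/(2+\lambda^2)$ is rational, and fix $\epsilon>0$. We show that it is hard to distinguish minimum cost at most $1-q+k\epsilon$ from minimum cost at least $1-S_k(\lambda)-(k+1)\epsilon$. Since $1/(1-q)=(2+\lambda^2)/(1+\lambda^2)$ and $S_k$ is continuous, the theorem follows by letting $\epsilon\to0$ and varying $\lambda$.

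Let $(X,Y)$ equal $(1,1)$, $(0,1)$ and $(0,0)$ with probabilities $q$, $1/2-q$ and $1/2$, respectively. Its correlation is $\rho=\sqrt{q/(1-q)}$, and $\rho/\sqrt{1-\rho^2}=1/\lambda$. Take $\kappa$ and $d$ from Theorem~\ref{thm:mossel}, and take a unique game with $\eta<\min(\epsilon,\epsilon\kappa^2/(4d))$.

\emph{The instance.} For every $v\in V_2$ and $y\in\{0,1\}^R$ there is a literal $\ell_{v,y}$, and complementary strings give complementary literals. Write $(y\circ\sigma)_j=y_{\sigma(j)}$. The weight of a clause is the probability that the following experiment outputs it. Choose a uniform $u\in V_1$ and independent uniform neighbours $v_1,\ldots,v_k$ of $u$. Let $x$ consist of $R$ independent copies of $X$. Given $x$, draw $y^1,\ldots,y^k$ independently, so that each $(x,y^i)$ consists of $R$ independent copies of $(X,Y)$. Output
\[
\bigvee_{i=1}^k\ell_{v_i,\,y^i\circ\sigma_{uv_i}}.
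\]
As $k$ and $R$ are constants, this takes polynomial time. We describe an assignment by functions $f_v:\{0,1\}^R\to\{0,1\}$, where $f_v(y)=1$ if $\ell_{v,y}$ is false. Each $f_v$ has mean $1/2$.

\emph{Completeness.} Let $A$ satisfy a $1-\eta$ fraction of the edges, and put $f_v(y)=y_{A(v)}$. With probability at least $q-k\eta$, all the edges $uv_i$ are satisfied and $x_{A(u)}=1$. Then $y^i_{A(u)}=1$ for all $i$, so the clause is unsatisfied.

\emph{Soundness.} For $g:\{0,1\}^R\to[0,1]$, let $Tg(x)=\Exp[g(y)\mid x]$. We claim that if $\Exp g=1/2$ and $\Inf_j^{\leq d}(g)\leq\kappa$ for all $j$, then
\begin{equation}\label{eq:moment}
\Exp[(Tg)^k]\leq S_k(\lambda)+k\epsilon.
\end{equation}
Fix $c\in[0,1]$, let $f$ be the indicator of $\{x:Tg(x)>c\}$, and let $\bPhi(s)=\Exp f$. Apply Theorem~\ref{thm:mossel} to $f$ and $1-g$. Since $\Pr[G'>0\mid G]=\Phi(G/\lambda)$, we get
\begin{align*}
\Exp[(Tg-c)^+]&=(1-c)\Exp f-\Exp[f(x)(1-g(y))]\\
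&\leq\Exp\bigl[\mathbf{1}_{G\geq s}\,(\Phi(G/\lambda)-c)\bigr]+\epsilon\ \leq\ \Exp[(\Phi(G/\lambda)-c)^+]+\epsilon.
\end{align*}
For $z\in[0,1]$ we have $z^k=\int_0^1k(k-1)c^{k-2}(z-c)^+\,dc$. Integrating against this weight, whose total mass is $k$, proves~\eqref{eq:moment}.

Now fix an assignment, and let $g_u(y)$ be the average of $f_v(y\circ\sigma_{uv})$ over the neighbours $v$ of $u$. The unsatisfied weight is $\Exp_u\Exp_x[(Tg_u(x))^k]$. Suppose that it exceeds $S_k(\lambda)+(k+1)\epsilon$. By~\eqref{eq:moment}, at least an $\epsilon$ fraction of the vertices $u$ have a coordinate $A(u)$ with $\Inf^{\leq d}_{A(u)}(g_u)>\kappa$. By convexity, at least a $\kappa/2$ fraction of the neighbours $v$ of such a vertex have $\Inf^{\leq d}_{j}(f_v)\geq\kappa/2$ for $j=\sigma_{uv}^{-1}(A(u))$. Each $f_v$ has at most $2d/\kappa$ coordinates with so large an influence; choose $A(v)$ uniformly among them, if there are any. In expectation, $A$ satisfies at least an $\epsilon\kappa^2/(4d)>\eta$ fraction of the edges.
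\end{proof}

For the explicit ratio, Jensen's inequality takes the place of the clause lemma.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We first bound the variable $M$ of Lemma~\ref{lem:decomp}. The function $\bPhi(z)e^{z^2/2}$ is decreasing for $z\geq0$, and $\int_0^\infty\bPhi(\sqrt w)\,dw=1/2$. So, for $s=2\ln(k/4)\geq0$, a union bound gives
\[
\Exp M^2\leq s+k\int_0^\infty\bPhi(\sqrt{s+w})\,dw\leq s+\frac k2e^{-s/2}=m.
\]
Let $\xi$ attain the maximum in the definition of $\beta_k$. Put $r_*=\sqrt{1+\xi^2/m}$, and run the algorithm with $\theta=mr_*/(2\xi)$ and $a_0=0$. Let $x(r)=h(r,m/4)$. This is an increasing function of $r$, and $x(r_*)=\xi$.

Clauses with $q\in\{0,1\}$ are handled as before. If $0<q\leq1/2$, then $r\geq1$ and $h(r,Z)\geq0$. As $\Phi$ is concave on $[0,\infty)$, we get $F_C\leq\Phi(x(r))$. By Lemma~\ref{lem:threshold},
\[
\frac{P_C}{1-q}\leq\frac{1-2q+2q\Phi(x(r))}{1-q}=1+\frac{2\Phi(x(r))-1}{r^2}.
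\]
If $1/2<q<1$, then $h(r,Z)\leq h(1,Z)$. Hence $P_C/(1-q)\leq2\Phi(x(1))$, which is the same expression at $r=1$. Its value at $r_*$ is $\beta_k$, so it remains to show that $r_*$ maximises it on $[1,\infty)$.

We have $rx'(r)=x+2\theta/r=\sqrt{x^2+4\theta^2+m}$; call this quantity $\sigma(x)$. Let $\psi=2\varphi/(2\Phi-1)$. The derivative of $\ln\bigl((2\Phi(x)-1)/r^2\bigr)$ with respect to $x$ has the sign of $\psi\sigma-2$. For $x>0$,
\[
(\ln\psi\sigma)'=-x-\psi+x/\sigma^2<0.
\]
The optimality of $\xi$ gives $\psi(\xi)=2\xi/(m+\xi^2)$, and $\sigma(\xi)=\xi+m/\xi$. So $\psi\sigma-2$ is positive before $\xi$ and negative after it, as needed.

Finally, splitting at $x=1$ gives $\beta_k\leq1+\max\bigl(0.69,\,m/(m+1)\bigr)$, which is less than $2-2^{1-k}$ for $k\geq4$.
\end{proof}

\section{Analysis}\label{sec:analysis}

It remains to prove the clause lemma.

\clauselemma*

We begin with two lemmas that do not involve the SDP. The first says that, for high thresholds, no correlation structure is much worse than independence.

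\begin{lemma}\label{lem:orthant}
If $(W_1,\ldots,W_n)$ is a unit Gaussian vector and $z_1,\ldots,z_n\geq2$, then
\[
\Pr[W_i\leq z_i\text{ for all }i]\geq\exp\Bigl(-\sum_i\bigl(\bPhi(z_i)+3\varphi(z_i)^2\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_N$ be independent standard Gaussians with average $\bar\xi$. Define
\[
f_{N,z}(u)=\Pr\bigl[\xi_j-\bar\xi+u/\sqrt N\leq z\text{ for all }j\bigr],\qquad \Pi_N=\Exp\prod_if_{N,z_i}(W_i).
\]
Then $\Pi_1$ is the probability to be bounded. The function $f_{N,z}$ is non-increasing, and it is log-concave by Pr\'ekopa's theorem on marginals~\cite{Prekopa73}. Split $2N$ Gaussians into two halves. The averages of the halves are independent of the deviations from these averages, so for a standard Gaussian $V$,
\[
f_{2N,z}(u)=\Exp\Bigl[f_{N,z}\Bigl(\frac{u+V}{\sqrt2}\Bigr)f_{N,z}\Bigl(\frac{u-V}{\sqrt2}\Bigr)\Bigr].
\]
Let $W'$ be an independent copy of $W$. The vectors $(W\pm W')/\sqrt2$ are again independent copies of $W$, so
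\[
\Pi_N^2=\Exp\prod_if_{N,z_i}\Bigl(\frac{W_i+W_i'}{\sqrt2}\Bigr)f_{N,z_i}\Bigl(\frac{W_i-W_i'}{\sqrt2}\Bigr).
\]
For fixed $W$, the $i$th factor is an even log-concave function of $W_i'$, hence a mixture of indicators of symmetric intervals. \v{S}id\'ak's inequality~\cite{Sidak67} states that $\Pr[|W_i'|\leq c_i\text{ for all }i]\geq\prod_i\Pr[|W_i'|\leq c_i]$. It follows that $\Pi_N^2\geq\Pi_{2N}$. Thus, when $N$ is a power of $2$,
\begin{equation}\label{eq:doubling}
\Pi_1^N\geq\Pi_N\geq\Pr[W_i\leq1\text{ for all }i]\,\prod_if_{N,z_i}(1),
\end{equation}
and the first factor on the right is positive and independent of $N$.

Take $z\geq2$ and $s=z-2\varphi(z)$. Then $s>1.89$ and $\varphi(s)\leq\varphi(z)e^{2z\varphi(z)}\leq1.25\,\varphi(z)$. Conditioned on $\xi_j\leq s$ for all $j$, the $\xi_j$ are independent with mean $-\varphi(s)/\Phi(s)$. This exceeds $-2\varphi(z)=s-z$. By the law of large numbers, as $N\to\infty$,
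\[
f_{N,z}(1)\geq\Pr\bigl[\xi_j\leq s\text{ for all }j,\ \bar\xi\geq s-z+1/\sqrt N\bigr]=(1-o(1))\,\Phi(s)^N.
\]
Taking $N$th roots in~\eqref{eq:doubling} gives $\Pi_1\geq\prod_i\Phi(z_i-2\varphi(z_i))$. To finish, note that $\bPhi(s)\leq\bPhi(z)+2.5\,\varphi(z)^2$ and $\bPhi(s)\leq\varphi(s)/s\leq0.67\,\varphi(z)$. Hence $-\ln\Phi(s)\leq\bPhi(s)+\bPhi(s)^2\leq\bPhi(z)+3\varphi(z)^2$.
\end{proof}

The second lemma will identify the worst bias of a literal.

\begin{lemma}\label{lem:unimodal}
Let $u_0>0$, let $w$ be a positive, smooth, log-concave probability density on $[u_0,\infty)$, and let
\[
J(t)=\int_{u_0}^\infty w(u)\,\bPhi(u/t+t)\,du\qquad(t>0).
\]
If $J'(\tau)=0$, then $J(t)\leq J(\tau)$ for all $t>0$.
\end{lemma}

\begin{proof}
We have $\varphi(u/t+t)=e^{-t^2/2}e^{-u}\varphi(u/t)$. Differentiating and then integrating by parts,
\begin{align*}
e^{t^2/2}J'(t)&=\int_{u_0}^\infty w(u)e^{-u}\Bigl(\frac u{t^2}-1\Bigr)\varphi(u/t)\,du\\
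&=w(u_0)e^{-u_0}\varphi(u_0/t)+\int_{u_0}^\infty\bigl(w'(u)-2w(u)\bigr)e^{-u}\varphi(u/t)\,du.
\end{align*}
As $w$ is log-concave and integrable, there is a $u_1\geq u_0$ such that $w'-2w$ is non-negative on $(u_0,u_1)$ and non-positive on $(u_1,\infty)$. Divide the identity by $\varphi(u_1/t)$. The ratio $\varphi(u/t)/\varphi(u_1/t)=\exp\bigl((u_1^2-u^2)/(2t^2)\bigr)$ is non-increasing in $t$ for $u\leq u_1$ and non-decreasing in $t$ for $u\geq u_1$. So $e^{t^2/2}J'(t)/\varphi(u_1/t)$ is non-increasing in $t$. Thus $J'\geq0$ on $(0,\tau]$ and $J'\leq0$ on $[\tau,\infty)$.
\end{proof}

We now set up the parameters; from here on $k$ is large. Let $z_0$ satisfy $k\bPhi(z_0)=\ln k$, and let $H(z)=\exp(-k\bPhi(z))$. The Gaussian tail bounds give
\begin{equation}\label{eq:z0}
0\leq L^2-z_0^2=O(\ln\ln k),\qquad\varphi(z_0)=O(L\ln k/k).
\end{equation}
Note that $\Phi(z)^k\leq H(z)$ for all $z$, and that $H(z)\leq1/k$ for $z\leq z_0$. We consider values of $\lambda>0$ in the window
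\begin{equation}\label{eq:window}
\ln\ln k\leq\lambda^2L^2\leq3\ln\ln k,
\end{equation}
and all estimates below are uniform in this window. Let
\[
S=\int_{z_0}^\infty\lambda\varphi(\lambda z)H(z)\,dz,
\]
and let $\zeta$ be a random variable with density $\lambda\varphi(\lambda z)H(z)/S$ on $[z_0,\infty)$. Define
\[
\tau=\frac{\Exp[\zeta\varphi(\zeta)]}{2\Exp[\varphi(\zeta)]},\qquad r_*=\sqrt{1+\lambda^2},\qquad\theta=\frac{r_*\tau}{\lambda},\qquad\gamma=\frac{2+\lambda^2}{1+\lambda^2}\,(1-S).
\]
Finally, let $U=\tau(\zeta-\tau)$ and $u_0=\tau(z_0-\tau)$, so that $U\geq u_0$. These quantities describe a clause with $r=r_*$ and $k$ unbiased literals. Such literals have $t_i=\tau$ in Lemma~\ref{lem:decomp}, and the clause passes with probability about $S$ if the $W_i$ are independent.

\begin{lemma}\label{lem:estimates}
We have $S=\Theta(\bPhi(\lambda L))$ and $\Exp\zeta^2=O(L^2)$. Moreover $2\tau=L+o(1)$, and consequently $4u_0=z_0^2-o(1)$ and $\theta=o(L^2)$.
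\end{lemma}

\begin{proof}
Since $H\leq1$ and $H(L)\geq e^{-1/2}$, we have $e^{-1/2}\bPhi(\lambda L)\leq S\leq\bPhi(\lambda z_0)$. By~\eqref{eq:z0} and~\eqref{eq:window}, $\lambda^2(L^2-z_0^2)=o(1)$, so $\bPhi(\lambda z_0)=(1+o(1))\bPhi(\lambda L)$. This proves the first claim. It also shows that the density of $\zeta$ is at most a constant times that of $G/\lambda$ conditioned on $G\geq\lambda z_0$. As $\Exp[G^2\mid G\geq c]\leq c^2+2$ for $c>0$, we get $\Exp\zeta^2=O(z_0^2+\lambda^{-2})=O(L^2)$.

Since $H'=k\varphi H$, the number $2\tau$ is the mean of the density proportional to $\varphi(\lambda z)H'(z)$ on $[z_0,\infty)$. So $2\tau\geq z_0=L-o(1)$. Removing the decreasing factor $\varphi(\lambda z)$ can only increase the mean. The resulting distribution has mass $(1-H(z))/(1-1/k)\leq2k\bPhi(z)$ above $z$. Therefore
\[
2\tau\leq L+2k\int_L^\infty\bPhi(z)\,dz\leq L+\frac{2k\bPhi(L)}L\leq L+\frac1L.
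\]
The last two claims follow from $4u_0=z_0^2-(2\tau-z_0)^2$ and $\theta=(1+o(1))L^2/(2\lambda L)$.
\end{proof}

For $y>0$ and $r=\sqrt y$, define
\[
Q(y)=(1+y)\,S\,\frac r{r_*}\exp\Bigl(-\tfrac12\Exp\bigl[h(r,U)^2-h(r_*,U)^2\bigr]\Bigr).
\]
The next lemma bounds $F_C$ independently of the biases and correlations in the clause.

\begin{lemma}\label{lem:entropy}
There is a $\delta=O(\ln^3k/k)$ such that every clause with $q=q_C\in(0,1)$ and $y=(1-q)/q$ satisfies
\[
1-F_C\geq e^{-\delta}\,\frac{Q(y)}{1+y}.
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:decomp}. For $u\geq u_0$, the event $Z<u$ says that $W_i<u/t_i+t_i$ for all $i$. Each of these thresholds is at least $2\sqrt{u_0}$. Let $\delta=3k\varphi(2\sqrt{u_0})^2$; by Lemma~\ref{lem:estimates} and~\eqref{eq:z0}, $\delta=O(\ln^3k/k)$. Lemma~\ref{lem:orthant} gives
\[
\Pr[Z<u]\geq\exp\Bigl(-\delta-\sum_i\bPhi(u/t_i+t_i)\Bigr).
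\]
Substituting $G=h(r,u)$ in Lemma~\ref{lem:decomp}, we obtain
\begin{equation}\label{eq:integral}
1-F_C\geq e^{-\delta}\int_{u_0}^\infty\frac r\theta\,\varphi(h(r,u))\exp\Bigl(-\sum_i\bPhi(u/t_i+t_i)\Bigr)\,du.
\end{equation}

Our choice of $\theta$ gives $h(r_*,u)=\lambda(u/\tau+\tau)$ and $r_*/\theta=\lambda/\tau$. Since $\zeta=U/\tau+\tau$, the density of $U$ on $[u_0,\infty)$ is
\[
w(u)=\frac1S\cdot\frac{r_*}\theta\,\varphi(h(r_*,u))\exp\bigl(-k\bPhi(u/\tau+\tau)\bigr).
\]
It is log-concave, because $\bPhi$ is convex on $[0,\infty)$. Let $J$ be as in Lemma~\ref{lem:unimodal}. By the definition of $\tau$,
\[
J'(\tau)=\Exp\bigl[\varphi(\zeta)(U/\tau^2-1)\bigr]=\frac1\tau\Exp\bigl[\varphi(\zeta)(\zeta-2\tau)\bigr]=0.
\]
So $0\leq J(t_i)\leq J(\tau)$ for all $i$.

Write the integral in~\eqref{eq:integral} as the expectation, over $U$, of the integrand divided by $w$. Jensen's inequality for the exponential function bounds it from below by
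\[
S\,\frac r{r_*}\exp\Bigl(-\tfrac12\Exp\bigl[h(r,U)^2-h(r_*,U)^2\bigr]\Bigr)\exp\Bigl(kJ(\tau)-\sum_iJ(t_i)\Bigr).
\]
The sum has at most $k$ terms, so the last factor is at least $1$.
\end{proof}

We now choose $\lambda$ so that the line we need is tangent to $Q$.

\begin{lemma}\label{lem:tangent}
There is a $\lambda$ in the window~\eqref{eq:window} for which $Q(y)\geq1-(\gamma-1)y$ for all $y\geq1$.
\end{lemma}

\begin{proof}
Let $A=\Exp[(\theta+U/\theta)^2]=\theta^2+2\Exp U+\Exp U^2/\theta^2$. Since $h(r,U)=r(\theta+U/\theta)-\theta/r$, the function $Q(y)$ is a constant multiple of $(1+y)\sqrt y\exp\bigl(-Ay/2-\theta^2/(2y)\bigr)$. Thus
\begin{equation}\label{eq:slope}
-(\ln Q)'(y)=\frac{\theta^2}2\Bigl(1-\frac1{y^2}\Bigr)+\Exp U+\frac{\Exp U^2}{2\theta^2}-\frac1{1+y}-\frac1{2y}.
\end{equation}
For $y\geq1$, this is at least $u_0-1$, while $(\ln Q)''(y)\geq-\theta^2-1$. By Lemma~\ref{lem:estimates}, $u_0=(1+o(1))L^2/4$ and $\theta=o(L^2)$. Hence $Q''/Q=((\ln Q)')^2+(\ln Q)''>0$, and $Q$ is convex on $[1,\infty)$.

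Let $y_*=r_*^2=1+\lambda^2$. The definitions of $Q$ and $\gamma$ give
\[
Q(y_*)=(1+y_*)S=1-(\gamma-1)y_*.
\]
By convexity, it suffices to find $\lambda$ with $-Q'(y_*)=\gamma-1$.

We claim that~\eqref{eq:slope} is $\Theta(L^2)$ at $y_*$. We have already seen the lower bound. For the upper bound, the first term equals $\tau^2(y_*+1)/(2y_*)\leq\tau^2$. The next two terms are $O(L^2)$ by Lemma~\ref{lem:estimates}, since $0\leq U\leq\tau\zeta$ and $U/\theta\leq\lambda\zeta$. It follows that
\[
-Q'(y_*)=\Theta\bigl(L^2\,\bPhi(\lambda L)\bigr).
\]
This is $(\ln k)^{1/2+o(1)}$ at the left end of the window and $(\ln k)^{-1/2+o(1)}$ at the right end. On the other hand, $\gamma-1=1-o(1)$ throughout the window. Both $Q'(y_*)$ and $\gamma$ are continuous in $\lambda$, so the intermediate value theorem gives the required $\lambda$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Lemma~\ref{lem:clause}]
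Take $\lambda$ from Lemma~\ref{lem:tangent}, with the corresponding $\theta$ and $\gamma$. Then $1<\gamma<2$. Since $\Phi^k\leq H$, and $H\leq1/k$ below $z_0$, we have $S_k(\lambda)\leq S+1/k$. Hence $\gamma\leq\gamma_k+2/k$.
\begin{description}
\item[Case 1: $q\leq1/2$.] Here $y=(1-q)/q\geq1$ and $1-q=y/(1+y)$. By Lemmas~\ref{lem:entropy} and~\ref{lem:tangent},
\[
1-F_C\geq e^{-\delta}\,\frac{1-(\gamma-1)y}{1+y}=e^{-\delta}\bigl(1-\gamma(1-q)\bigr).
\]
As $1-\gamma(1-q)\leq1$, this gives $F_C\leq\gamma(1-q)+\delta$.
\item[Case 2: $q>1/2$.] Here $r<1$, so $h(r,Z)\leq Z/\theta\leq M^2/(4\theta)$ by Lemma~\ref{lem:decomp}. By a union bound, $M\leq L$ with probability at least $1/2$. Also $L^2/(4\theta)=(1+o(1))\lambda L/2$. Using~\eqref{eq:window},
\[
1-F_C\geq\tfrac12\bPhi\bigl(L^2/(4\theta)\bigr)\geq(\ln k)^{-3/8-o(1)}.
\]
By Lemma~\ref{lem:estimates} and~\eqref{eq:window}, $2-\gamma\leq\lambda^2+2S\leq(\ln k)^{-1/2+o(1)}$. So $1-F_C\geq2-\gamma$ for large $k$, that is, $F_C\leq\gamma-1$.\qedhere
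\end{description}
\end{proof}

We close with the estimate of $\gamma_k$ quoted in the introduction.

\begin{lemma}\label{lem:asymp}
We have $\gamma_k=2-(1+o(1))\ln\ln k/\ln k$.
\end{lemma}

\begin{proof}
By definition,
\[
2-\gamma_k=\inf_{\lambda>0}\Bigl(\frac{\lambda^2}{1+\lambda^2}+\frac{2+\lambda^2}{1+\lambda^2}\,S_k(\lambda)\Bigr).
\]
Since $\Phi(L)^k\geq1/2$ and $\Phi(z_0)^k\leq1/k$, we have $\frac12\bPhi(\lambda L)\leq S_k(\lambda)\leq\bPhi(\lambda z_0)+1/k$. Taking $\lambda^2z_0^2=2\ln\ln k$ bounds the infimum by $(1+o(1))\ln\ln k/\ln k$. Conversely, fix $\epsilon\in(0,1)$. If $\lambda^2L^2\geq2(1-\epsilon)\ln\ln k$, then the first term is at least $(1-\epsilon-o(1))\ln\ln k/\ln k$. Otherwise the second term is at least $(\ln k)^{-1+\epsilon-o(1)}$, which is larger.
\end{proof}

{\small
\begin{thebibliography}{KKMO07}

\bibitem[AKS11]{AKS11}
P.~Austrin, S.~Khot, and M.~Safra. Inapproximability of vertex cover and independent set in bounded degree graphs. \emph{Theory of Computing}, 7:27--43, 2011.

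\bibitem[Aus07]{Austrin07}
P.~Austrin. Balanced Max 2-Sat might not be the hardest. In \emph{Proc.\ STOC}, 2007.

\bibitem[AZ05]{AZ05}
A.~Avidor and U.~Zwick. Approximating MIN 2-SAT and MIN 3-SAT. \emph{Theory of Computing Systems}, 38:329--345, 2005.

\bibitem[BTV99]{BTV99}
D.~Bertsimas, C.-P. Teo, and R.~Vohra. On dependent randomized rounding algorithms. \emph{Operations Research Letters}, 24(3):105--114, 1999.

\bibitem[Hal02]{Halperin02}
E.~Halperin. Improved approximation algorithms for the vertex cover problem in graphs and hypergraphs. \emph{SIAM Journal on Computing}, 31(5):1608--1623, 2002.

\bibitem[Kar68]{Karlin68}
S.~Karlin. \emph{Total Positivity}. Stanford University Press, 1968.

\bibitem[Kho02]{Khot02}
S.~Khot. On the power of unique 2-prover 1-round games. In \emph{Proc.\ STOC}, 2002.

\bibitem[KKM94]{KKM94}
R.~Kohli, R.~Krishnamurti, and P.~Mirchandani. The minimum satisfiability problem. \emph{SIAM Journal on Discrete Mathematics}, 7(2):275--283, 1994.

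\bibitem[KKMO07]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM Journal on Computing}, 37(1):319--357, 2007.

\bibitem[KMS98]{KMS98}
D.~Karger, R.~Motwani, and M.~Sudan. Approximate graph coloring by semidefinite programming. \emph{Journal of the ACM}, 45(2):246--265, 1998.

\bibitem[KR08]{KR08}
S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\epsilon$. \emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

\bibitem[Lee17]{Lee17}
E.~Lee. Improved hardness for cut, interdiction, and firefighter problems. In \emph{Proc.\ ICALP}, 2017. arXiv:1607.05133.

\bibitem[LLZ02]{LLZ02}
M.~Lewin, D.~Livnat, and U.~Zwick. Improved rounding techniques for the MAX 2-SAT and MAX DI-CUT problems. In \emph{Proc.\ IPCO}, 2002.

\bibitem[Mak26]{Mak26}
Y.~Makarychev. Sharp analysis of Gaussian rounding for Boolean Max $k$-CSP. arXiv:2608.07800, 2026.

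\bibitem[Mos10]{Mossel10}
E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geometric and Functional Analysis}, 19:1713--1756, 2010.

\bibitem[MR96]{MR96}
M.~V. Marathe and S.~S. Ravi. On approximation algorithms for the minimum satisfiability problem. \emph{Information Processing Letters}, 58(1):23--29, 1996.

\bibitem[Mul26]{Mulgund26}
A.~Mulgund. Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture. Preprint, 2026.

\bibitem[NT25]{NT25}
S.~Nakamura and H.~Tsuji. The Gaussian correlation inequality for centered convex sets and the case of equality. Preprint, 2025.

\bibitem[N\v{Z}24]{NZ24}
T.-V. Nakajima and S.~\v{Z}ivn\'y. An approximation algorithm for Maximum DiCut vs.\ Cut. arXiv preprint, 2024.

\bibitem[Ope26]{OpenAI26}
OpenAI. The Unique Games Theorem. Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Pr\'e73]{Prekopa73}
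A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum (Szeged)}, 34:335--343, 1973.

\bibitem[Rag08]{Rag08}
P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? In \emph{Proc.\ STOC}, 2008.

\bibitem[\v{S}id67]{Sidak67}
Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{Journal of the American Statistical Association}, 62:626--633, 1967.

\end{thebibliography}
}

\end{document}
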